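\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\head}[1]{\par\vspace{5mm}\noindent\textbf{#1}}
\newcommand{\stat}[1]{\par\vspace{5mm}\noindent\textsc{#1}}
\newcommand{\step}[1]{\par\vspace{3mm}\noindent\textit{#1}}
\newcommand{\eop}{\begin{flushright}$\square$\end{flushright}}
\begin{document}

\begin{center}
{\large\textbf{The theorem of Davenport with an absolute error term}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} discrepancy, continued fraction, cotangent series, limit distribution}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11K38, 11K50, 11F20}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
The square of the $L^2$ discrepancy of Davenport's symmetrized lattice of $2n$ points is expressed as an explicit sum of $O(\log n)$ terms along the continued fraction of its parameter $\alpha$. The formula holds for every irrational $\alpha$ and every $n$, and its error is bounded by an absolute constant. For a quadratic irrational the squared discrepancy is shown to be $c(\alpha)\log n+\Phi(\log n)+O(1/n)$ with a nonconstant periodic function $\Phi$. The $L^2$ discrepancy of the lattice without symmetrization is also found for every $\alpha$, up to a bounded error. As applications, a question of Borda on optimal lattices is answered, and his two conjectures on the limit distribution for random lattices are proved.
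\end{abstract}

\head{1. Introduction.} Let $\mathcal P$ be a finite multiset in $[0,1]^2$, and let $S_{\mathcal P}(x,y)$ count its points in $[0,x)\times[0,y)$. The $L^2$ discrepancy $D(\mathcal P)$ is defined by
\[ D(\mathcal P)^2=\int_0^1\!\!\!\int_0^1\left(S_{\mathcal P}(x,y)-|\mathcal P|xy\right)^2\,\mathrm dx\,\mathrm dy . \]
Roth [11] proved that $D(\mathcal P)^2\gg\log|\mathcal P|$. We study the sets
\[ A=\left\{\left(\{\pm k\alpha\},\frac kn\right):1\le k\le n\right\},\qquad L=\left\{\left(\{k\alpha\},\frac kn\right):0\le k<n\right\}, \]
where $\alpha=[a_0;a_1,a_2,\dots]$. By a theorem of Davenport [7], $A$ attains Roth's bound when the $a_k$ are bounded. Under the assumption $a_k=O(k^d)$, Borda [5] proved
\begin{equation}\label{old}
D(A)^2=\sum_{m=1}^n\frac1{4\pi^4m^2\|m\alpha\|^2}+O_\alpha\left(\log^{2d}n\log\log n\right),
\end{equation}
where $\|x\|$ is the distance from $x$ to $\mathbb Z$. Together with a result of Beck [3], this gives $D(A)^2=c(\alpha)\log n+O_\alpha(\log\log n)$ for quadratic irrationals.

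The sharpest results that we know of are in Borda's later paper [6], where the symmetrized set is indexed by $0\le k<n$. There the error for quadratic irrationals is reduced to $O_\alpha(1)$. A version of \eqref{old} is also proved for all $\alpha$, but its error involves the cubes of the partial quotients and can be as large as the main term. Expressing the Diophantine sum in terms of the continued fraction costs a further $O(\sum a_k)$, which has the order of the main term when the $a_k$ are bounded. For $L$, a question and two conjectures are left open in [6].

Our aim is a formula for $D(A)^2$ in terms of the continued fraction, with no assumption on $\alpha$ and with an absolutely bounded error. The method extends to $L$, and settles the three problems just mentioned.

Unless stated otherwise, $\alpha$ is irrational and implied constants are absolute. Let $p_k/q_k=[a_0;a_1,\dots,a_k]$, with $p_{-1}=1$ and $q_{-1}=0$, and put
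\[ \theta_k=(-1)^k(q_k\alpha-p_k),\qquad \lambda_k=q_k\theta_k, \]
\[ x_k=\frac{\theta_k}{\theta_{k-1}}=[0;a_{k+1},a_{k+2},\dots],\qquad y_k=\frac{q_{k-1}}{q_k}=[0;a_k,\dots,a_1]. \]
Thus $1/\lambda_k=1/x_k+y_k$. The index $K$ is defined by $q_K\le n<q_{K+1}$. We write $B_j$ for the Bernoulli polynomials, and $e(x)=e^{2\pi ix}$.

\head{2. The theorem of Davenport.} Two elementary functions occur in our main result:
\[ W(t)=1+\frac{6B_5(\{t\})}t,\qquad g(x,y)=\frac{5(1-xy)-(x^2+y^2)(3+xy)}{1+xy}. \]

\stat{Theorem 1.} \textit{For every irrational $\alpha$ and every $n\ge1$,}
\[ D(A)^2=\frac1{360}\sum_{k=0}^K\left(\frac{W(2n\theta_k)}{\lambda_k^2}+g(x_k,y_k)\right)+O(1). \]
\textit{The implied constant is absolute.}

\vspace{5mm}

By Roth's bound the relative error is $O(1/\log n)$, uniformly in $\alpha$. We have $W(t)=10t^2-15t^3+6t^4$ on $(0,1]$, and $W(t)\to1$ as $t\to\infty$. The factor $W$ therefore describes how the contribution of a large $a_{k+1}$ builds up as $n$ grows beyond $q_k$.

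The error term cannot be replaced by a convergent one. Indeed, for the golden ratio the sum jumps by a positive constant, up to $o(1)$, at each $n=q_k$, whereas by Theorem 2 below the increments of $D(A)^2$ tend to zero.

As in [5], [6] and [7], the proof begins with the Parseval formula, and as in [5] we single out the multiples of the convergents. The new step is to evaluate the remaining terms, which were previously only estimated. We move $\alpha$ slightly off the real line, iterate Lerch's reciprocity formula for $\sum m^{-3}\cot(\pi m\tau)$ (see [4]), and differentiate. This produces the function $g$.

\head{3. Quadratic irrationals.} For a quadratic irrational the bounded term can be determined as well. Let $(d_k)_{k\in\mathbb Z}$ be the periodic sequence which agrees with $(a_k)$ for large $k$, let $r$ be its period, and put $x_k^*=[0;d_{k+1},d_{k+2},\dots]$ and $y_k^*=[0;d_k,d_{k-1},\dots]$.

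\stat{Theorem 2.} \textit{For every quadratic irrational $\alpha$ there is a continuous, periodic, nonconstant function $\Phi$ such that}
\[ D(A)^2=c(\alpha)\log n+\Phi(\log n)+O_\alpha\left(\frac1n\right). \]
\textit{Moreover,}
\begin{equation}\label{calpha}
c(\alpha)=\frac{\sum_{k=1}^r\left((1/x_k^*+y_k^*)^2+g(x_k^*,y_k^*)\right)}{360\sum_{k=1}^r\log(1/x_k^*)}.
\end{equation}

\vspace{3mm}

In particular, $D(A)^2-c(\alpha)\log n$ never converges. For $\alpha=[a;a,a,\dots]$, formula \eqref{calpha} reads
\[ c(\alpha)=\frac{a(a^2+11)}{360\sqrt{a^2+4}\,\log\alpha}, \]
and $a=1,2$ give Beck's values for the golden ratio and for $\sqrt2$. Formula \eqref{calpha} is related to Zagier's expressions [12] for zeta values of real quadratic fields in terms of continued fractions. The periodic term comes from the units of $\mathbb Q(\alpha)$, an idea which goes back to Hecke [8].

\head{4. The lattice without symmetrization.} Put
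\[ \sigma_K=\sum_{k=1}^K(-1)^{k+1}a_k,\qquad M=\max\left\{a_1,\dots,a_K,\frac n{q_K}\right\}, \]
\[ P(t)=\sum_{k=0}^K(-1)^k\left(\frac{a_{k+1}}{12}-\frac{B_2(\{t\theta_k\})}{2\lambda_k}\right). \]

\stat{Theorem 3.} \textit{For every irrational $\alpha$ and every $n\ge1$,}
\[ D(L)^2=\frac1n\int_0^nP(t)^2\,\mathrm dt+\frac1{360}\sum_{k=0}^K\left(\frac{W(n\theta_k)}{\lambda_k^2}+\frac32g(x_k,y_k)\right)+O(M+|\sigma_K|), \]
\textit{and $M+|\sigma_K|\ll1+D(L)$. The implied constants are absolute.}

\vspace{5mm}

This is less precise than Theorem 1, since it is $D(L)$, and not its square, that is determined up to $O(1)$. It is nevertheless an asymptotic formula for every $\alpha$. The extra difficulty is the mean square of the sums $\sum_{l\le t}(\frac12-\{l\alpha\})$, for which the asymptotic formula used in [6] requires $a_k=O(k^d)$.

\head{5. Conclusions.} Theorems 1 and 3 simplify when the last few partial quotients are not too large. We measure their size by
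\[ \omega=\frac n{q_K}+\sum_{k=1}^K2^{-(K-k)/12}a_k . \]

\stat{Corollary 4.} \textit{Let $\alpha$ be irrational.}
\begin{enumerate}
\item[(i)] \textit{For every $n\ge1$,}
\begin{align*}
D(A)^2&=\frac1{360}\sum_{k=1}^Ka_k^2+O\Big(\omega^2+\sum_{k=1}^Ka_k\Big),\\
D(L)^2&=\frac32D(A)^2+\frac{\sigma_K^2}{144}+O\left(\omega^2+\omega|\sigma_K|\right).
\end{align*}
\item[(ii)] \textit{We have $D(L)\ll_\alpha\sqrt{\log n}$ for all $n\ge2$ if and only if $\sum_{k=1}^Ka_k^2\ll_\alpha K$ and $|\sigma_K|\ll_\alpha\sqrt K$ for all $K\ge1$.}
\item[(iii)] \textit{If $\alpha$ is a quadratic irrational and $\sigma_K$ is bounded, then $D(L)^2=\frac32c(\alpha)\log n+O_\alpha(1)$.}
\end{enumerate}

The first formula in (i) is essentially in [6]. Part (ii) was proved in [6, Remark 1] under the extra assumption $a_k\ll\sqrt k/\log^2k$, and it was asked there whether this can be removed. Part (iii) was known with the error $O((\log\log n)^4)$ [6, Theorem 2].

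We turn to random lattices. Let $u_1>u_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $12/(\pi^2u^2)$. With independent fair signs, let $X=\sum_i\pm u_i$ and $Y=\sum_iu_i^2$. Then $\mathbb E\,e^{isX+itY}=e^{\psi(s,t)}$, where
\[ \psi(s,t)=\frac{12}{\pi^2}\int_0^\infty\left(\cos(su)e^{itu^2}-1\right)\frac{\mathrm du}{u^2}. \]

\stat{Theorem 5.} \textit{As $n\to\infty$, we have the convergence in distribution}
\[ \left(\frac{D(A)^2}{\log^2n},\frac{D(L)^2}{\log^2n}\right)\longrightarrow\left(\frac Y{360},\ \frac Y{240}+\frac{X^2}{144}\right) \]
\textit{in each of the following cases:}
\begin{enumerate}
\item[(i)] \textit{$\alpha$ has a fixed absolutely continuous distribution on $[0,1]$;}
\item[(ii)] \textit{$\alpha=p/n$, where $p$ is a uniformly chosen reduced residue modulo $n$.}
\end{enumerate}

The limit of the first coordinate was found in [6], in case (i) and for a random reduced fraction with denominator at most $Q$. In both settings it was conjectured there that the second coordinate has a nondegenerate limit distribution. Part (i) proves the first conjecture. Part (ii) proves the second, and shows that no average over denominators is needed. We obtain no rate of convergence.

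The passage to a single denominator follows a known scheme. The reversal of the continued fraction is used in [1], forward and reversed sums with two cutoffs are used in [15], and the Cauchy law for Dedekind sums, which corresponds to $X$ alone, is the subject of [14]. The arithmetic input that we use is a theorem from the preprint [13] of Zhang, stated as Proposition 8 below. Only Theorem 5 (ii) depends on it.

\head{6. The proofs of the theorems.} For $(m,j)\in\mathbb Z^2$ we write $\xi=m\alpha-j$. Let $\mathcal V$ be the set of coprime pairs $(m,j)$ with $m\ge1$, and let $\mathcal N$ be obtained from $\mathcal V$ by removing all pairs $(q_k,p_k)$. The following facts also hold for rational $\alpha$, with either expansion, whenever the indices make sense.

\stat{Proposition 6.}
\begin{enumerate}
\item[(i)] \textit{We have $\theta_{k-1}=a_{k+1}\theta_k+\theta_{k+1}$ and $q_k\theta_{k-1}+q_{k-1}\theta_k=1$. Further, $q_{k+2}\ge2q_k$, $\theta_{k+2}\le\theta_k/2$, $\frac1{2q_{k+1}}\le\theta_k\le\frac1{q_{k+1}}$ and $a_{k+1}\le1/\lambda_k\le a_{k+1}+2$.}
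\item[(ii)] \textit{If $(m,j)\ne(0,0)$ and $|m|<q_{k+1}$, then $|\xi|\ge\theta_k$.}
\item[(iii)] \textit{On $\mathcal N$ we have $m|\xi|\ge\frac12$.}
\item[(iv)] \textit{For any $U>0$, the sum of $(m|\xi|)^{-5/4}$ over the elements of $\mathcal N$ with $U\le m<2U$ is $O(1)$. The same holds with the condition $U\le|\xi|<2U$.}
\end{enumerate}

\noindent\textbf{Proof:} Parts (i)--(iii) are classical, see [10]. For (iv), order the elements of $\mathcal V$ with $m\le U_1$ and $|\xi|\le U_2$ by slope. Consecutive ones form, with the origin, nonoverlapping triangles of area at least $\frac12$ in a parallelogram of area $2U_1U_2$. Hence there are at most $1+4U_1U_2$ of them. In either sum of (iv), therefore, $O(2^i)$ terms satisfy $2^i\le m|\xi|<2^{i+1}$. By (iii) it remains to sum over $i\ge-1$. \eop

\noindent By (iii), the exponent $5/4$ in (iv) may be replaced by any fixed larger one.

\stat{Lemma 7.} \textit{For every irrational $\alpha$ and every $K\ge0$,}
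\[ \sum_{\mathcal N,\ m\le q_K}\frac1{m^2\xi^2}=\sum_{k=0}^Kg(x_k,y_k)+O(1). \]

\noindent\textbf{Proof:} For nonreal $\tau$ let $F(\tau)=\frac{90}{\pi^3}\sum_{m\ge1}m^{-3}\cot(\pi m\tau)$. This function has period 1, and $F$ and $F'$ are bounded on $|\mathrm{Im}\,\tau|\ge\frac12$. The partial fraction expansion of $1/\sin^2$ and $\zeta(4)=\pi^4/90$ give
\begin{equation}\label{Fprime}
-F'(\tau)=\sum_{\mathcal V}\frac1{m^2(m\tau-j)^2}.
\end{equation}
Lerch's formula states that
\begin{equation}\label{lerch}
F(\tau)+\tau^2F(1/\tau)=\tau^{-1}-5\tau+\tau^3 .
\end{equation}
It holds because the residues of $45\pi^{-2}z^{-3}\cot(\pi z)\cot(\pi\tau z)$ add up to zero. The poles $z=m$ and $z=m/\tau$ with $m\ne0$ give the left hand side, and $z=0$ gives the negative of the right hand side.

Let $t_k=(-1)^k(q_k\tau-p_k)$, so that $t_{-1}=1$ and $t_{k-1}/t_k=a_{k+1}+t_{k+1}/t_k$. Apply \eqref{lerch} at $z_k=t_k/t_{k-1}$, multiply by $(-1)^kt_{k-1}^2$, and sum over $k$. By periodicity the sum telescopes to
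\begin{equation}\label{iter}
F(\tau)=\sum_{k=0}^K(-1)^k\left(\frac{t_{k-1}^3}{t_k}-5t_{k-1}t_k+\frac{t_k^3}{t_{k-1}}\right)-(-1)^Kt_K^2F\left(\frac{t_{K-1}}{t_K}\right).
\end{equation}
Put $u=q_kt_{k-1}$ and $v=q_{k-1}t_k$. Then $u+v=1$ and $v/u=y_kz_k$. Since $t_k'=(-1)^kq_k$, the negative of the derivative of the $k$th summand is
\[ \frac{u^3+3u^2v}{q_k^2t_k^2}+5(u-v)-z_k^2(3u+v). \]
As $u^3+3u^2v=1-v^2(3u+v)$, this equals
\begin{equation}\label{summand}
\frac1{q_k^2t_k^2}+5(u-v)-(y_k^2+z_k^2)(3u+v)=\frac1{q_k^2t_k^2}+g(z_k,y_k).
\end{equation}

Now let $q=q_K$ and $\tau=\alpha+i/q^2$. Then $q^{-2}\le|t_K|^2\le2q^{-2}$. The ratio $t_{K-1}/t_K$ has derivative $\pm t_K^{-2}$, and its imaginary part has modulus $q^{-2}|t_K|^{-2}\ge\frac12$. So the last term of \eqref{iter} has derivative $O(1)$. The convergents with $k>K$ contribute at most $\sum_{k>K}q^4/q_k^4\ll1$ to \eqref{Fprime}. Comparing \eqref{Fprime} with \eqref{iter} and \eqref{summand}, we get
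\begin{equation}\label{complex}
\sum_{\mathcal N}\frac1{m^2(\xi+im/q^2)^2}=\sum_{k=0}^Kg(z_k,y_k)+O(1).
\end{equation}

By \eqref{summand}, $g(z_k,y_k)$ is a polynomial in $u$, $y_k$ and $z_k$. We have
\[ |z_k-x_k|=\frac{|\tau-\alpha|}{|t_{k-1}|\theta_{k-1}}\le\frac{4q_k^2}{q^2},\qquad |u-q_k\theta_{k-1}|\le\frac{q_k^2}{q^2}. \]
Hence $g(z_k,y_k)=g(x_k,y_k)+O(q_k^2/q^2)$, and these errors add up to $O(1)$. On the left of \eqref{complex}, a term with $m\le q$ differs from $(m\xi)^{-2}$ by at most $2(m/q)^2(m|\xi|)^{-3}$. A term with $m>q$ has modulus at most $(q/m)(m|\xi|)^{-3/2}$. Both bounds have sum $O(1)$ by Proposition 6 (iv). \eop

\noindent\textbf{Proof of Theorem 1:} The Fourier series of $B_5(\{t\})$ shows that
\begin{equation}\label{Wseries}
W(t)=\frac1{\zeta(4)}\sum_{a=1}^\infty\frac1{a^4}\left(1-\frac{\sin2\pi at}{2\pi at}\right).
\end{equation}
In particular $W(t)\asymp\min\{1,t^2\}$ and $W(t)=1+O(1/t)$. For a positive integer $\nu$ let
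\[ Z(\nu)=\sum_{\mathcal V}\frac{W(\nu|\xi|)}{m^2\xi^2},\qquad V_\nu(x)=\frac1{2\sin^2\pi x}-\frac{\sin(2\pi\nu x)\cos\pi x}{4\nu\sin^3\pi x}. \]
By partial fractions,
\[ V_\nu(x)=\sum_{j\in\mathbb Z}\frac1{2\pi^2(x-j)^2}\left(1-\frac{\sin2\pi\nu(x-j)}{2\pi\nu(x-j)}\right). \]
Grouping the pairs $(m,j)$ into multiples of elements of $\mathcal V$ and using \eqref{Wseries}, we obtain
\begin{equation}\label{VZ}
\sum_{m=1}^\infty\frac{V_\nu(m\alpha)}{2\pi^2m^2}=\frac{Z(\nu)}{360}.
\end{equation}

Let $ny=k+t$ with an integer $0\le k<n$ and $0<t\le1$. As a function of $x$, $S_A(x,y)-2nxy$ has mean $-t$, and for $m\ne0$ its $m$th Fourier coefficient is
\[ \frac1{2\pi im}\left(\frac{\sin((2k+1)\pi m\alpha)}{\sin\pi m\alpha}+2t-1\right). \]
Apply the Parseval formula and integrate over $t$. The cross term vanishes, since $2t-1$ has mean zero. We also have the identity
\[ \frac1n\sum_{k=0}^{n-1}\frac{\sin^2((2k+1)\pi x)}{\sin^2\pi x}=\frac1{\sin^2\pi x}\left(\frac12-\frac{\sin4\pi nx}{4n\sin2\pi x}\right)=V_{2n}(x)-\frac{\sin4\pi nx}{4n\sin2\pi x}. \]
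Hence \eqref{VZ} gives the exact formula
\begin{equation}\label{exact}
D(A)^2=\frac{Z(2n)}{360}+\frac{13}{36}-\sum_{m=1}^\infty\frac{\sin(4\pi nm\alpha)}{8\pi^2nm^2\sin(2\pi m\alpha)}.
\end{equation}
The last series is $O(1)$, because $|\sin2nx|\le2n|\sin x|$. It is therefore enough to show that
\begin{equation}\label{Zeval}
Z(\nu)=\sum_{k=0}^K\left(\frac{W(\nu\theta_k)}{\lambda_k^2}+g(x_k,y_k)\right)+O(1)\qquad(\nu=n\text{ or }2n).
\end{equation}

The convergents with $k>K$ contribute $O(\sum_{k>K}n^2/q_k^2)=O(1)$ to $Z(\nu)$. Now consider $\mathcal N$. A term with $m>n$ is $O((n/m)^{1/2}(m|\xi|)^{-3/2})$, since $W(t)\ll t^{1/2}$. A term with $m\le n$ equals $(m\xi)^{-2}+O((m/n)(m|\xi|)^{-3})$. By Proposition 6 (iv), the total contribution of $\mathcal N$ is $\sum_{\mathcal N,\,m\le n}(m\xi)^{-2}+O(1)$.

Every element of $\mathcal N$ satisfies $1\le|mp_K-jq_K|\le m\theta_K+q_K|\xi|$. If $q_K<m\le q_{K+1}/2$, this gives $|\xi|\ge1/(2q_K)$, and so
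\[ (m\xi)^{-2}\ll(q_K/m)^{1/2}(m|\xi|)^{-3/2}. \]
By Proposition 6 (iv) these terms have sum $O(1)$, and so do those with $q_{K+1}/2<m<q_{K+1}$. Only the range $m\le q_K$ remains, and Lemma 7 yields \eqref{Zeval}. \eop

\noindent\textbf{Proof of Theorem 2:} In this proof constants may depend on $\alpha$. Since $2\alpha$ is badly approximable, $\sum_{m\le U}\|2m\alpha\|^{-1}\ll U\log(2U)$. Hence the last series in \eqref{exact} is $O(1/n)$, and it remains to study $Z(\nu)$.

Changing the signs of some pairs $(m,j)$, we may regard $Z(\nu)$ as a sum over the positive primitive elements $\xi\ne1$ of $\mathbb Z+\mathbb Z\alpha$. Denote conjugation by a prime and let $\delta=\alpha-\alpha'$, so that $\xi'=\xi-m\delta$. Put $w_\xi=\delta^2/(\xi\xi')^2$. Let $\varepsilon_\xi=(m\xi)^{-2}-w_\xi$ for $\xi<1$, and $\varepsilon_\xi=(m\xi)^{-2}$ for $\xi>1$.

For $\xi<1$ we have $|\xi'|\asymp|m|$, and hence $\varepsilon_\xi\ll|m|^{-3}\xi^{-1}$. By Proposition 6, the sum of $(m\xi)^{-2}$ over a dyadic range of $|m|$ is bounded. It follows that $\sum_\xi|\varepsilon_\xi|(1+1/\xi)<\infty$. As $W(t)=1+O(1/t)$,
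\[ Z(\nu)=\sum_{0<\xi<1}w_\xi W(\nu\xi)+\sum_\xi\varepsilon_\xi+O(1/\nu). \]

Choose a unit $e^T>1$ of $\mathbb Q(\alpha)$ which maps $\mathbb Z+\mathbb Z\alpha$ onto itself. Multiplication by it preserves primitivity and $w_\xi$. The first sum is thus
\[ \sum_{1\le\xi<e^T}w_\xi\sum_{l\ge1}W(\nu\xi e^{-lT}). \]
Here $\sum_{1\le\xi<e^T}w_\xi<\infty$, because each $m$ occurs $O(1)$ times and $w_\xi\ll(1+|m|)^{-2}$. The function
\[ \phi(u)=\sum_{l\in\mathbb Z}\left(W(e^{u-lT})-\mathbf 1_{\{u\ge lT\}}\right)-\{u/T\} \]
has period $T$, and it is continuous since the jumps cancel. For $u\ge0$ we have $\sum_{l\ge1}W(e^{u-lT})=u/T+\phi(u)+O(e^{-u})$. This proves the asymptotic formula, with
\[ \Phi(u)=\mathrm{const}+\frac1{360}\sum_{1\le\xi<e^T}w_\xi\,\phi(u+\log2\xi). \]

Let $0\ne t\in\frac{2\pi}T\mathbb Z$. Unfolding the sum shows that $\int_0^T\phi(u)e^{-itu}\,\mathrm du$ is the value at $z=-it$ of
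\[ \int_0^\infty\left(W(s)-\mathbf 1_{\{s\ge1\}}\right)s^{z-1}\,\mathrm ds-\frac1z=\frac{\zeta(4+z)\Gamma(z-1)\cos(\pi z/2)}{\zeta(4)(2\pi)^z}. \]
This identity follows from \eqref{Wseries} by termwise integration for $0<\mathrm{Re}\,z<1$, and extends to $-2<\mathrm{Re}\,z<1$ by analytic continuation. So no Fourier coefficient of $\phi$ at a nonzero frequency vanishes. Up to a constant, $\Phi$ is the convolution of $\phi$ with a positive, purely atomic measure on $\mathbb R/T\mathbb Z$. Such a measure has a nonzero Fourier coefficient at some nonzero frequency, hence $\Phi$ is not constant.

Finally, $x_k-x_k^*\to0$, $y_k-y_k^*\to0$ and $\log n=\sum_{k\le K}\log(1/x_k)+O(1)$. Replacing $W$ by 1 in Theorem 1 costs $O(1)$, and \eqref{calpha} follows. \eop

\noindent\textbf{Proof of Theorem 3:} Write $p=p_K$, $q=q_K$ and $\sigma=\sigma_K$. We use the inner product $\langle f_1,f_2\rangle=\frac1n\int_0^nf_1f_2$ and its norm $\|\cdot\|_2$. Let $T(t)=\sum_{0\le l\le t}(\frac12-\{l\alpha\})$.

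\step{Step 1: the Parseval formula.} For $ny=k+t$ as before, $S_L(x,y)-nxy$ has mean $T(k)+\frac{1-t}2$. Its other Fourier coefficients are $(C_k(m\alpha)+t-\frac12)/(2\pi im)$, where $C_k(x)=\sum_{l=0}^ke(-lx)-\frac12$. We have
\[ |C_k(x)|^2=\frac{1+\cos^2\pi x-2\cos(\pi x)\cos((2k+1)\pi x)}{4\sin^2\pi x}, \]
whose average over $0\le k<n$ is $V_n(x)-\frac14$. By \eqref{VZ},
\begin{equation}\label{DL}
D(L)^2=\left\|T+\tfrac14\right\|_2^2+\frac{Z(n)}{360}+O(1).
\end{equation}
In view of \eqref{Zeval}, the formula of the theorem follows once we show that
\begin{equation}\label{goal}
\left\|T+\tfrac14\right\|_2^2=\|P\|_2^2+\frac1{720}\sum_{k=0}^Kg(x_k,y_k)+O(M+|\sigma|).
\end{equation}

\step{Step 2: a decomposition of $T$.} Let $((x))$ be $\{x\}-\frac12$ for $x\notin\mathbb Z$ and 0 otherwise, and put $T_0(t)=-\sum_{0\le l\le t}((lp/q))$. Since $l\alpha=lp/q+(-1)^Kl\theta_K/q$ and $n\theta_K<1$, on $[0,n]$ we have
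\begin{equation}\label{TT0}
T(t)=T_0(t)+\frac12+\frac{(-1)^K}2\left(\left\lfloor\frac tq\right\rfloor-\frac{\theta_K}q\lfloor t\rfloor(\lfloor t\rfloor+1)\right).
\end{equation}
The function $T_0$ has period $q$. Its mean is the Dedekind sum $s(p,q)$, which equals $\sigma/12+O(1)$ by Barkan's formula [2]. Let $\beta=\bar p/q$, where $p\bar p\equiv1\pmod q$. For $q\nmid m$ we have $\sum_{l\bmod q}((l/q))e(-ml/q)=\frac i2\cot\frac{\pi m}q$. Hence for $h\ne0$ the coefficient of $e(ht/q)$ in $T_0$ is $-\cot(\pi h\beta)/(4\pi h)$, to be read as 0 if $q\mid h$.

A tilde will mark the quantities which belong to $p/q=[a_0;a_1,\dots,a_K]$. For $0\le k<K$ the number $h_k=q\tilde\theta_k$ is a positive integer, and $h_k\asymp q/q_{k+1}$. For these $k$ put
\[ b_k(t)=\frac{(-1)^{k+1}B_2(\{t\theta_k\})}{2\lambda_k},\qquad \tilde b_k(t)=\frac{(-1)^{k+1}B_2(\{t\tilde\theta_k\})}{2\tilde\lambda_k}, \]
and define
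\[ R(t)=T_0(t)-s(p,q)-\sum_{k<K}\tilde b_k(t)=\sum_{h\ne0}r_he(ht/q). \]

The map $(m,j)\mapsto(m,h)$, where $h=mp-jq=q\tilde\xi$, identifies $\mathbb Z^2$ with the set of solutions of $m\equiv h\bar p\pmod q$. Call a solution with $mh\ne0$ \textit{principal} if it is a multiple of some $(q_k,(-1)^kh_k)$. The other solutions with $mh\ne0$ are the nonzero multiples of the elements of $\tilde{\mathcal N}$. By the Fourier series of $B_2$,
\[ r_h=-\frac1{4\pi^2h}\Big(\pi\cot(\pi h\beta)-\sum_{m:\ (m,h)\text{ principal}}\frac qm\Big). \]
For fixed $h$ the values of $|m|$ in this sum are among the numbers $|h|q_k/h_k$, which grow geometrically with $k$. So the terms with $|m|\ge q/2$ contribute $O(1)$. Put $\rho_h=q/m$ if there is a nonprincipal solution $(m,h)$ with $0<|m|<q/2$, and $\rho_h=0$ otherwise. Then
\[ r_h=-\frac{\rho_h+O(1)}{4\pi^2h}. \]

Let $\rho(h)=1+|\rho_h|$. For every $U\ge\frac12$ we have
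\begin{equation}\label{rho}
\sum_{h\ne0}\frac{\rho(h)}{|h|^{3/2}}\ll1,\qquad\sum_{U\le|h|\le3U}\frac{\rho(h)^2}{h^2}\ll1 .
\end{equation}
To see this, group the solutions into multiples of elements of $\tilde{\mathcal N}$, and apply Proposition 6 (iv) on dyadic ranges of $|h|$. For the first bound, use that $(q/m)|h|^{-3/2}\le|h|^{-1/4}(m|\tilde\xi|)^{-5/4}$ when $0<m\le q$.

\step{Step 3: the norm of $R$.} For each $h$ the admissible $m$ form one residue class modulo $q$. Hence the sum of $q^2/(mh)^2$ over all solutions with $|m|\ge q/2$ and $h\ne0$ is $O(1)$. Using this and \eqref{rho},
\[ \sum_{h\ne0}|r_h|^2=\frac{2\zeta(4)}{16\pi^4}\sum_{\tilde{\mathcal N},\ m\le q}\frac1{m^2\tilde\xi^2}+O(1)=\frac1{720}\sum_{k=0}^Kg(x_k,y_k)+O(1). \]
The last step uses Lemma 7 for $p/q$, which follows from the irrational case on letting $a_{K+1}\to\infty$, and the bound $|\tilde x_k-x_k|\ll q_k^2/q^2$.

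Since $n\ge q$, the mean of $e(dt/q)$ on $[0,n]$ is $O(1/(1+|d|))$ for every integer $d$. So the off-diagonal terms of $\|R\|_2^2$ contribute
\[ \ll\sum_{h\ne h'}\frac{\rho(h)\rho(h')}{|hh'd|},\qquad d=h-h'. \]
The terms with $|d|\ge\frac12\max\{|h|,|h'|\}$ have sum $O(1)$ by \eqref{rho}. In the others, $|h|\asymp|h'|\ge|d|$. Put $\kappa(d)=\min\{q,1/\|d\beta\|\}$. The triangle inequality for $\|\cdot\|$ gives $\min\{\rho(h),\rho(h')\}\ll\kappa(d)$, so these terms contribute
\[ \ll\sum_{h\ne0}\frac{\rho(h)}{|h|^{3/2}}\sum_{d\ne0}\frac{\kappa(d)}{|d|^{3/2}}\ll1+\sum_{k<K}\frac1{\tilde\lambda_kh_k^{1/2}}\ll M . \]
Here the sum over $k$ accounts for the principal solutions $(m,d)$ with $|m|<q/2$. The multiples of $q$ contribute $O(1)$, and $\kappa(d)\ll\rho(d)$ for all other $d$. Thus
\begin{equation}\label{normR}
\|R\|_2^2=\frac1{720}\sum_{k=0}^Kg(x_k,y_k)+O(M).
\end{equation}

\step{Step 4: $R$ is almost orthogonal to the $\tilde b_k$.} We have
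\[ |\langle R,\tilde b_k\rangle|\ll M\sum_{a\ne0}\frac{I(ah_k)}{a^2},\qquad I(H)=\sum_{h\ne0}\frac{\rho(h)}{|h|(1+|h-H|)}. \]
By \eqref{rho}, the terms with $|h-H|\ge|H|/2$ contribute $O(|H|^{-1/2})$ to $I(H)$. For any $w\ge1$, those with $w\le|h-H|<|H|/2$ contribute $O(w^{-1/2})$, by \eqref{rho} and the Cauchy--Schwarz inequality. The term $h=H$ is bounded, so $I(H)\ll1$ for all $H\ne0$.

Take $w=h_l$ with $l=\lfloor(k+K)/2\rfloor$, and let $H=ah_k$ with $0<|a|\le h_k/(4w)$. Then $\|H\beta\|=|a|q_k/q\le1/(4w)$, and $\rho_H=0$. For $0<|d|<w$, Proposition 6 (ii) applied to $p/q$ gives $\|d\beta\|\ge q_{l+1}/q\ge1/(2w)$. Hence $\rho(H+d)\ll1/\|d\beta\|$. The same bound shows that the points $d\beta$ with $0\le d<w$ are $1/(2w)$-separated modulo 1, so that $\sum_{0<|d|<w}\|d\beta\|^{-2}\ll w^2$. By the Cauchy--Schwarz inequality, the terms with $|h-H|<w$ contribute $O(w/h_k)$ to $I(H)$.

Using $I\ll1$ for the remaining $a$, we find
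\[ \sum_{a\ne0}\frac{I(ah_k)}{a^2}\ll w^{-1/2}+\frac w{h_k}\ll2^{-(K-k)/8}. \]
Therefore
\begin{equation}\label{orth}
\sum_{k<K}|\langle R,\tilde b_k\rangle|\ll M .
\end{equation}

\step{Step 5: the remaining terms.} Call a function \textit{slow} if its supremum norm and its total variation on $[0,n]$ are $O(n/q)$. By \eqref{rho}, $R$ has a primitive which is $O(q)$. The functions $b_k$ and $\tilde b_k$ have primitives which are $O(a_{k+1}q/h_k)$. Integration by parts gives, for slow $f$,
\begin{equation}\label{slow}
\langle f,R\rangle\ll1,\qquad|\langle f,b_k\rangle|+|\langle f,\tilde b_k\rangle|\ll a_{k+1}/h_k .
\end{equation}
Let $G$ be the term $k=K$ of $P$. On $[0,n]$ it differs from $(-1)^Kt(1-t\theta_K)/(2q)$ by a bounded constant, so it is slow. We have $P=\sigma/12+G+\sum_{k<K}b_k$. Define $\tilde P$ in the same way with $\tilde b_k$ in place of $b_k$. By \eqref{TT0},
\begin{equation}\label{decomp}
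T+\tfrac14=\tilde P+R+E,
\end{equation}
where $E$ is bounded and slow. Now \eqref{normR}, \eqref{orth} and \eqref{slow} give \eqref{goal} with $\tilde P$ in place of $P$.

To pass to $P$, let $\Delta_k=\tilde b_k-b_k$. We have $|\tilde\theta_k-\theta_k|=q_k\theta_K/q\le q_k/(nq)$, whence $\sup|\Delta_k|\ll q_{k+1}/q\ll1/h_k$ on $[0,n]$. Also $|\Delta_k'(t)|=|\{t\tilde\theta_k\}-\{t\theta_k\}|/q_k$. The numerator is at most $q_k/q$ unless $\|t\theta_k\|\le q_k/q$, and this happens on a subset of $[0,n]$ of measure $O(nq_k/q)$. So $\Delta_k$ is slow. The bound on $\sup|\Delta_k|$ and \eqref{slow} together give
\[ |\langle\Delta_k,b_l+\tilde b_l\rangle|\ll M\min\{1/h_k,1/h_l\}\le M(h_kh_l)^{-1/2}. \]
It follows that
\[ \|\tilde P\|_2^2-\|P\|_2^2=\sum_{k<K}\langle\Delta_k,P+\tilde P\rangle\ll M+|\sigma|, \]
which proves \eqref{goal}.

Finally, $W(t)\gg\min\{1,t^2\}$ gives $Z(n)\ge\sum_{k\le K}W(n\theta_k)\lambda_k^{-2}\gg M^2$. By \eqref{slow} and \eqref{decomp}, the mean of $T+\frac14$ is $\sigma/12+O(M)$. Hence \eqref{DL} shows that $M+|\sigma|\ll1+D(L)$. \eop

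\noindent\textbf{Proof of Corollary 4:} (i) Let $\nu=n$ or $2n$. For $k<K$ we have $W(\nu\theta_k)=1+O(q_{k+1}/n)$, while $W(\nu\theta_K)/\lambda_K^2\ll n^2/q_K^2$. Thus
\begin{equation}\label{noW}
\sum_{k=0}^K\frac{W(\nu\theta_k)}{\lambda_k^2}=\sum_{k<K}\frac1{\lambda_k^2}+O(\omega^2),
\end{equation}
and the first formula follows from Theorem 1.

For $k\le l<K$ let
\[ c_{kl}=\langle B_2(\{t\theta_k\}),B_2(\{t\theta_l\})\rangle-\tfrac1{180}\mathbf 1_{\{k=l\}}. \]
Integration by parts gives $c_{kl}\ll\theta_l/\theta_k\ll2^{-(l-k)/2}$. For a second bound, expand both factors in Fourier series. The frequency $a\theta_k+b\theta_l$ has a coefficient $O((ab)^{-2})$. It is a number $\xi$ with $|m|\le(|a|+|b|)q_l$, and it vanishes only for $k=l$ and $a=-b$; those terms give $\frac1{180}$. Let $i=\lceil(l+K)/2\rceil$. If $|a|+|b|<q_i/q_l$, then a nonzero frequency has modulus at least $1/(2q_i)$ by Proposition 6 (ii). Estimating the other terms trivially,
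\[ c_{kl}\ll\frac{q_i}n+\frac{q_l}{q_i}\ll2^{-(K-l)/4}. \]
The two bounds together yield $c_{kl}\ll2^{-(K-k)/6}\le2^{-(K-k)/12}2^{-(K-l)/12}$. With \eqref{slow} we obtain
\[ \|P\|_2^2=\frac{\sigma_K^2}{144}+\frac1{720}\sum_{k<K}\frac1{\lambda_k^2}+O(\omega^2+\omega|\sigma_K|). \]
The second formula now follows from \eqref{noW} and Theorems 1 and 3.

(ii) By [6, Theorem 1], the two conditions are necessary even for the bound along $n=q_K$. They are sufficient by (i), since $\omega^2\ll\sum_{k=1}^{K+1}a_k^2$ and $K\ll\log n$.

(iii) Here $\omega$ is bounded, so (i) and Theorem 2 apply. \eop

For the last proof we need the counting theorem of Zhang [13, Section 3].

\stat{Proposition 8.} \textit{There is an absolute constant $\eta>0$ with the following property. Let each of $E_1,E_2\subseteq\mathbb Z/n\mathbb Z$ be a disjoint union of intervals of length $N$. For any $\delta>0$, the number of $(a,b,j)\in E_1\times E_2\times\{1,\dots,N\}$ with $(a+2j)(b+2j)\equiv1\pmod n$ is}
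\[ \frac{\varphi(n)}{n^2}|E_1||E_2|N+O_\delta\left(n^\delta\sqrt{|E_1||E_2|}\,N^{1-\eta}\right). \]

\vspace{3mm}

\noindent\textbf{Proof of Theorem 5:} Let $\Lambda=\log n$, and put
\[ v_k=\left(\frac{(-1)^{k+1}a_k}\Lambda,\frac{a_k^2}{\Lambda^2}\right),\qquad U_Q(\alpha)=\sum_{k\ge1,\ q_k\le Q}v_k . \]
Corollary 4 (i) also holds for a reduced fraction $\alpha=p/n=[0;a_1,\dots,a_K]$. Indeed, $D(A)$ and $D(L)$ are continuous in $\alpha$ at $p/n$, so we may let $a_{K+1}\to\infty$. In both cases it is therefore enough to show that
\begin{equation}\label{three}
U_n\to(X,Y),\qquad\frac\omega\Lambda\to0,\qquad\frac1{\Lambda^2}\sum_{k=1}^Ka_k\to0
\end{equation}
in distribution. Fix real $s,t$; constants may depend on them.

(i) We use the following facts from [9]. Under the Gauss measure the sequence $(a_k)$ is stationary, with $\mathbb P(a_k=a)\sim1/(a^2\log2)$. If the event $\mathcal E$ depends on $a_1,\dots,a_k$ and $\mathcal E'$ on $a_{k+j},a_{k+j+1},\dots$, where $j\ge1$, then
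\[ \mathbb P(\mathcal E\cap\mathcal E')=(1+O(c_0^j))\mathbb P(\mathcal E)\mathbb P(\mathcal E') \]
with a constant $c_0<1$. By the law of the iterated logarithm, almost surely $\gamma\log q_k=k+O_\alpha(k^{2/3})$, where $\gamma=12\log2/\pi^2$.

Let $z_k=e^{i(s,t)\cdot v_k}-1$. Then $\mathbb E|z_k|\ll\log\Lambda/\Lambda$, and a Riemann sum gives $\frac12\gamma\Lambda\,\mathbb E(z_k+z_{k+1})\to\psi(s,t)$. Consider an interval of $(c+o(1))\gamma\Lambda$ indices, where $c>0$. Divide it into blocks of even length about $\Lambda^{1/2}$, each preceded by a gap of length about $\Lambda^{1/4}$. Dropping the gaps and an incomplete last block changes $\prod(1+z_k)$ by $o(1)$ in $L^1$. Since $|1+z_k|=1$, on each block
\[ \Big|\prod_k(1+z_k)-1-\sum_kz_k\Big|\le\sum_{k<l}|z_kz_l|, \]
and the right hand side has expectation $O(\log^2\Lambda/\Lambda)$. By the mixing property, the expectation factorizes over the blocks up to $o(1)$. Hence $\mathbb E\prod(1+z_k)\to e^{c\psi(s,t)}$.

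The same argument works in the presence of a bounded density which depends on finitely many $a_k$. By approximation in $L^1$, it works for every absolutely continuous distribution.

We have $\mathbb P(a_k>\Lambda^2)\ll\Lambda^{-2}$ and $\mathbb E\min\{a_k,\Lambda^2\}\ll\log\Lambda$. So the sum of any $j\ll\Lambda$ prescribed partial quotients is $O(j\log\Lambda)$ in probability. For $1\le Q\le n$, with probability $1-o(1)$ the last index with $q_k\le Q$ is within $\Lambda^{3/4}$ of $\gamma\log Q$. The partial quotients whose index is within $2\Lambda^{3/4}$ of $\gamma\log Q$ have sum $o(\Lambda)$ in probability. This gives the last two claims in \eqref{three}. It also shows that for $1\le Q\le Q'\le n$,
\begin{equation}\label{window}
\mathbb E\,e^{i(s,t)\cdot(U_{Q'}-U_Q)}\to e^{c\psi(s,t)}\quad\text{if}\quad\frac{\log(Q'/Q)}\Lambda\to c>0 .
\end{equation}
The choice $Q=1$, $Q'=n$ completes the proof of (i).

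(ii) Choose the expansion of $p/n$ with $K$ odd. Then $\bar p/n=[0;a_K,\dots,a_1]$, where $p\bar p\equiv1\pmod n$, and the reversal preserves the parity of the indices.

If $q_{k-1}=m$ and $a_k\ge a$, then $mp\equiv\pm h\pmod n$ for some $1\le h\le n/(am)$. Here $h$ must be a multiple of $\gcd(m,n)$, so at most $2n/(am)$ residues $p$ are possible. Each $m$ occurs for at most two indices $k$, and $n/\varphi(n)\ll\log\Lambda$. Therefore $\mathbb P(\max a_k>\Lambda^2)\to0$, and for $1\le Q\le Q'$,
\begin{equation}\label{first}
\mathbb E\sum_{Q\le q_{k-1}\le Q'}\min\{a_k,\Lambda^2\}\ll\log(2Q'/Q)\log^2\Lambda .
\end{equation}
This gives the third claim in \eqref{three}. If all $a_k\le\Lambda^2$, then the first $\log^2\Lambda$ convergents to $\bar p/n$ have denominators at most $\exp(O(\log^3\Lambda))$, and the later partial quotients of $\bar p/n$ contribute $o(1)$ to $\omega$. So \eqref{first}, applied to $\bar p$, gives the second claim.

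Let $Q_1=\sqrt n\,e^{-\sqrt\Lambda}$, and let $q_k^*$ be the convergent denominators of $\bar p/n$. We have $q_kq_{K-k}^*\le n\le2q_kq^*_{K-k}$. Hence no $v_k$ is counted in both $U_{Q_1}(p/n)$ and $U_{Q_1}(\bar p/n)$. If $v_k$ is counted in neither and $a_k\le\Lambda^2$, then $Q_1/(2\Lambda^2)\le q_{k-1}\le n/Q_1$. By \eqref{first}, in probability
\begin{equation}\label{halves}
U_n(p/n)=U_{Q_1}(p/n)+U_{Q_1}(\bar p/n)+o(1).
\end{equation}

The function $U_Q$ is constant on each of the $O(Q^2)$ intervals between consecutive Farey fractions of order $2Q$. By the fundamental lemma of the sieve (see [1, Section 2]), an interval $J\subseteq[0,1]$ contains
\[ (1+o(1))\varphi(n)|J|+O\left(e^{2\log^2\Lambda}\right) \]
reduced fractions $p/n$, uniformly in $J$. Sum this over the Farey intervals of order $2Q_1$. The total error is $o(\varphi(n))$, so \eqref{window} holds for $\alpha=p/n$, and for $\alpha=\bar p/n$, whenever $Q'\le Q_1$.

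Fix a small $\varepsilon>0$, and let $Q_0=n^{1/2-\varepsilon}$ and $N=\lfloor n^\varepsilon\rfloor$. The step function $f=e^{i(s,t)\cdot U_{Q_0}}$ has $O(n^{1-2\varepsilon})$ jumps. Split $\mathbb Z/n\mathbb Z$ into intervals of length $N$ and a shorter remainder. On each interval let $f_0$ be constant and equal to one of the values $f(a/n)$ taken there, and let $f_0=0$ on the remainder. For every $1\le j\le N$ we have $f_0(p-2j)=f(p/n)$ for all but $O(n^{1-\varepsilon})$ residues $p$.

By integrating over level sets of the real and imaginary parts, Proposition 8 applies with the weights $f_0(a)f_0(b)$, the error being $O_\delta(n^{1+\delta}N^{1-\eta})$. We take $\delta=\varepsilon\eta/2$ and divide by $N\varphi(n)$. With \eqref{window} this gives
\[ \mathbb E\,f(p/n)f(\bar p/n)=\left(\int_0^1f(x)\,\mathrm dx\right)^2+o(1)\longrightarrow e^{(1-2\varepsilon)\psi(s,t)}. \]
This is the limiting characteristic function of $U_{Q_0}(p/n)+U_{Q_0}(\bar p/n)$. By \eqref{halves}, up to $o(1)$ in probability, $U_n(p/n)$ differs from this sum by the values of $U_{Q_1}-U_{Q_0}$ at $p/n$ and $\bar p/n$. Each of these has the limiting characteristic function $e^{\varepsilon\psi}$, whose distribution concentrates at the origin as $\varepsilon\to0$. Letting first $n\to\infty$ and then $\varepsilon\to0$ proves the first claim in \eqref{three}. \eop

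\head{References}

\begin{enumerate}
\item[{[1]}] C. Aistleitner, B. Borda, M. Hauke. \textit{On the distribution of partial quotients of reduced fractions with fixed denominator.} Trans. Amer. Math. Soc. 377 (2024), no. 2, 1371--1408.

\item[{[2]}] P. Barkan. \textit{Sur les sommes de Dedekind et les fractions continues finies.} C. R. Acad. Sci. Paris S\'er. A-B 284 (1977), no. 16, A923--A926.

\item[{[3]}] J. Beck. \textit{Probabilistic Diophantine approximation. Randomness in lattice point counting.} Springer, Cham, 2014.

\item[{[4]}] B. C. Berndt. \textit{Dedekind sums and a paper of G. H. Hardy.} J. London Math. Soc. (2) 13 (1976), 129--137.

\item[{[5]}] B. Borda. \textit{On the theorem of Davenport and generalized Dedekind sums.} J. Number Theory 172 (2017). arXiv:1606.07946.

\item[{[6]}] B. Borda. \textit{Optimal and typical $L^2$ discrepancy of 2-dimensional lattices.} Ann. Mat. Pura Appl. 203 (2024). arXiv:2112.01802.

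\item[{[7]}] H. Davenport. \textit{Note on irregularities of distribution.} Mathematika 3 (1956), 131--135.

\item[{[8]}] E. Hecke. \textit{\"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins.} Abh. Math. Sem. Univ. Hamburg 1 (1922), 54--76.

\item[{[9]}] M. Iosifescu, C. Kraaikamp. \textit{Metrical theory of continued fractions.} Kluwer, Dordrecht, 2002.

\item[{[10]}] A. Ya. Khinchin. \textit{Continued fractions.} University of Chicago Press, Chicago, 1964.

\item[{[11]}] K. F. Roth. \textit{On irregularities of distribution.} Mathematika 1 (1954), 73--79.

\item[{[12]}] D. Zagier. \textit{Valeurs des fonctions z\^eta des corps quadratiques r\'eels aux entiers n\'egatifs.} Ast\'erisque 41--42 (1977), 135--151.

\item[{[13]}] X. Zhang. \textit{Expansion in $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ and Zaremba's conjecture.} Preprint, 2026. arXiv:2605.02518.

\item[{[14]}] \textit{The Cauchy distribution of fixed-denominator Dedekind sums.} Preprint, 2026. arXiv:2612.39726.

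\item[{[15]}] \textit{Fixed denominator central limit theorems.} Preprint, 2026. arXiv:2612.32020.
\end{enumerate}

\end{document}
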